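# Completeness and diagonalization of right inverses of the Askey–Wilson operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ismail, Rahman and Zhang found the eigenvalue equation of a right inverse of the Askey–Wilson operator in the continuous $q$-Jacobi space. We determine when the eigenfunctions actually diagonalize this operator. For all absolutely continuous four-parameter Askey–Wilson measures, we find the closed span of the root functions and decide when they form a basis of it. The closed span is obtained from a theorem valid for every bounded right inverse. In the $q$-Jacobi case we also count the non-real eigenvalues asymptotically and show that Jordan blocks occur.

## 1. Introduction

Fix $0<q<1$ and put $p=q^{1/2}$. For $x=(z+z^{-1})/2$ and $\breve f(z)=f(x)$, the Askey–Wilson operator is
$$\mathcal D_qf(x)=\frac{\breve f(pz)-\breve f(z/p)}{(p-p^{-1})(z-z^{-1})/2}.$$
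With $x=\cos\vartheta$, $0\le\vartheta\le\pi$, set
$$d\nu=\frac{(q,e^{2i\vartheta},e^{-2i\vartheta};q)_\infty}{2\pi}\,d\vartheta,\qquad w_a(x)=\prod_{k\ge0}(1-2axq^k+a^2q^{2k})^{-1}.$$

Let $a_1,\dots,a_4$ be a conjugation-invariant multiset with $|a_j|\le1$ and $a_ia_j\ne1$ for $i\neq j$. The only possible parameters of modulus one are $1$ and $-1$, each occurring at most once. The Askey–Wilson probability measure is $d\mu=W\,d\nu$, where $W$ is a constant multiple of $w_{a_1}w_{a_2}w_{a_3}w_{a_4}$. The continuous $q$-Jacobi measure has parameters
$$(a,\ ap,\ -b,\ -bp),\qquad a=p^{\alpha+1/2},\quad b=p^{\beta+1/2},\quad \alpha,\beta\ge-\tfrac12. \tag{1.1}$$

For a polynomial $f$, let $Tf$ be the polynomial with
$$\mathcal D_qTf=f,\qquad \int Tf\,d\mu=0 .$$
We shall see that $T$ extends boundedly to $X=L^2(\mu)$. In case (1.1), it is the operator $T_{\alpha,\beta;q}$ of [IRZ], acting in the space where their eigenvalue problem is posed.

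Let $X_0$ be the space of mean-zero functions in $X$. Let $S\subset X_0$ be the closed span of the root functions (generalized eigenfunctions) of $T$.

### Previous results

The main theorem of Ismail, Rahman and Zhang [IRZ, Theorem 3.1] concerns (1.1). It says that $T$ is injective and has infinitely many eigenvalues, each with a one-dimensional eigenspace. In the normalization of their (3.13) and (5.4), the eigenvalues are $(1-q)/(2q^{1/4}t)$, where $t$ runs over the zeros of the entire function
$$(t;p)_\infty\,{}_2\phi_1(-p^{\alpha+1},p^{\beta+1};p^{\alpha+\beta+2};p,t).$$

The case $\alpha=\beta$ is due to Ismail and Zhang [IZ]. It leads to Jackson's $q$-Bessel function, whose zeros are real and simple [I1] and have known asymptotics [H]. Other right inverses, including ones for the four-parameter weight, were studied by Brown and Ismail [BI] and by Ismail and Rahman [IR].

For $\alpha=\beta=0$, Bustoz and Suslov [BS] proved that the eigenfunctions form an orthogonal basis of $X_0$. See [I2, Su] for further work on orthogonality and completeness of $q$-exponential systems. I know of no earlier determination of $S$, or of the basis property, for general $\alpha,\beta$.

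### New results

Write $\rho=\max_j|a_j|=q^{s/2}$ and assume $\rho>0$. (If $\rho=0$, Theorem 3 shows that there are no eigenvalues.) Call the parameters **critical** if $s\in\{1,2,3,\dots\}$, or if both $1$ and $-1$ are parameters. Call $a$ **dominant** if every parameter of modulus $\rho$ equals $a$; such an $a$ is real. Eigenvalues are listed by non-increasing modulus, with algebraic multiplicity.

**Theorem 1.**

(a) $T$ is injective and of trace class, and its eigenvalues satisfy $|\lambda_n|\asymp q^{n/2}$, $n\ge1$. If $a$ is dominant, all but finitely many eigenvalues are real and algebraically simple, and
$$\lambda_n\sim-\tfrac12(1-q)\,a\,q^{(n-1)/2}.$$

(b) Let $\kappa=\max(1,\lceil s\rceil)$. The functionals $f\mapsto\int\mathcal D_q^kf\,d\mu$, $0\le k<\kappa$, extend boundedly to $X$, and $S$ is their common kernel. The codimension of $S$ in $X_0$ is $\kappa-1$. In particular, $S=X_0$ if and only if $\rho\ge q^{1/2}$.

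(c) If the parameters are not critical, the root spaces, grouped into consecutive blocks of bounded dimension, form a Riesz basis of subspaces of $S$. If in addition there is a dominant parameter, or (1.1) holds with $\alpha=\beta$, no grouping is needed.

(d) If the parameters are critical, there is $c>0$ such that every spectral projection of finite rank $n$ has norm at least $c\sqrt n$ on $S$. Hence no ordering or grouping of the eigenvalues into finite sets gives expansions that converge for all $f\in S$.

The reflection $x\mapsto-x$ changes the signs of $T$ and of all $a_j$. So in case (1.1) we may assume $\alpha\le\beta$, and then $s=\alpha+\frac12$.

**Theorem 2.** Consider (1.1) with fixed $\alpha\ge-\frac12$ and with $\beta\ge\alpha$.

(a) As $\beta\downarrow\alpha$, the number of non-real eigenvalues is asymptotic to
$$\frac{4}{(\beta-\alpha)\log(1/q)}\,\log\frac{(-q^{1/4};q^{1/2})_\infty}{(q^{1/4};q^{1/2})_\infty}.$$

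(b) The set $\mathcal B_\alpha$ of those $\beta>\alpha$ for which $T$ has a nontrivial Jordan block is an infinite sequence decreasing to $\alpha$.

(c) $T|_{X_0}$ is similar to a normal operator if and only if $\alpha<\frac12$, $\beta>-\frac12$ and $\beta\notin\mathcal B_\alpha$.

Theorem 1(b) comes from the following general result. Here $H_n$ denotes the continuous $q$-Hermite polynomial.

**Theorem 3.** Let $X$ be any Banach space with continuous inclusions $C[-1,1]\subset X\subset L^1(\nu)$ in which the polynomials are dense. Let $T$ be any bounded operator on $X$ that preserves polynomials and satisfies $\mathcal D_qT=I$ on them. Let $\ell$ be the unique functional on polynomials with $\ell(1)=1$ and $\ell T=0$, and put
$$F(t)=\sum_{n\ge0}\frac{q^{n^2/4}\,\ell(H_n)}{(q;q)_n}\,t^n .$$

(a) $T$ is nuclear and injective, and $F$ is entire. The eigenvalues of $T$ are the numbers $(1-q)/(2q^{1/4}\tau)$ with $F(\tau)=0$. Each has geometric multiplicity one, and algebraic multiplicity equal to the order of the zero $\tau$.

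(b) Let $\kappa\le\infty$ be the number of integers $k\ge0$ for which $\ell\mathcal D_q^k$ is bounded on $X$. The closed span $S$ of the root functions has codimension exactly $\kappa$ in $X$. If $\kappa<\infty$, then $S=\bigcap_{k<\kappa}\ker(\ell\mathcal D_q^k)$.

Theorem 3(a) is a simple extension of the known eigenvalue equations. The main new content is Theorem 1, Theorem 2 and Theorem 3(b), apart from the symmetric cases credited above.

We use the $q$-Hermite expansion of the $q$-exponential function from [IZ]. It turns eigenfunctions into reproducing kernels of a small Fock space. Riesz bases of such kernels were found in [BL] and characterized in [BDHK], and that theory suggested the thresholds in Theorem 1. Our direct proof also handles multiple or clustered zeros and the parameters $\pm1$. Theorem 3(b) is analogous to a finite-codimension theorem of Baranov and Yakubovich [BY] for rank-one perturbations of lacunary normal operators.

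Below, $C,c>0$ and $\theta\in(\frac12,1)$ denote constants that may change from line to line.

## 2. Proof of Theorem 3

Put
$$h_n=\frac{H_n}{(q;q)_n}=\sum_{k=0}^n\frac{z^{n-2k}}{(q;q)_k(q;q)_{n-k}}.$$
We use the standard formulas [GR, I3]
$$w_y=\sum_{n\ge0} h_ny^n\quad(|y|<1),\qquad \int h_mh_n\,d\nu=\frac{\delta_{mn}}{(q;q)_n},\qquad \mathcal D_qh_n=\frac{2p^{1-n}}{1-q}h_{n-1},$$
and the Askey–Wilson integral
$$\int w_{y_1}w_{y_2}w_{y_3}w_{y_4}\,d\nu=\frac{(y_1y_2y_3y_4;q)_\infty}{\prod_{i<j}(y_iy_j;q)_\infty}\qquad(|y_j|<1). \tag{2.1}$$
By dominated convergence, (2.1) remains valid when one parameter is $1$, or one is $-1$, or both.

A function $f\in X$ is determined by its coefficients $f_n=\int fH_n\,d\nu$. Since $\sup_{[-1,1]}|h_n|\le C(n+1)$, we have
$$\|h_n\|\le C(n+1),\qquad |f_n|\le C(n+1)\|f\|. \tag{2.2}$$
Define
$$D=\frac{1-q}{2q^{1/4}}\mathcal D_q,\qquad R=\frac{2q^{1/4}}{1-q}T,\qquad u_n=p^{n^2/2}h_n,\qquad E(t)=\sum_{n\ge0}u_nt^n .$$
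Then $Du_n=u_{n-1}$, $DR=I$, and $E$ is an entire $X$-valued function.

For a functional $g$ on polynomials, put $\hat g(t)=\sum g(u_n)t^n$. Then $\widehat{gD}=t\hat g$, and $\hat g(t)=g(E(t))$ if $g$ is bounded. With $\ell_n=\ell(h_n)$ we have $F=\hat\ell$ and
$$(\ell D^k)(h_n)=p^{k^2/2-kn}\ell_{n-k}. \tag{2.3}$$
Terms with negative index are zero.

**Part (a).** The polynomial $u_{n+1}-Ru_n$ is constant. The condition $\ell R=0$ says that this constant is $\ell(u_{n+1})$, which gives existence and uniqueness of $\ell$. Thus
$$Rf=Vf-\phi(f)1,\qquad Vf=\sum_np^{n+1/2}f_nh_{n+1},$$
where $\phi(f)=-(Rf)_0$ is bounded and $\phi(u_n)=\ell(u_{n+1})$.

By (2.2), $V$ and $R$ are nuclear, and $|\ell_n|\le C(n+1)p^{-n}$. So $F$ is entire. Conversely, every bounded $\ell$ with $\ell(1)=1$ gives a bounded right inverse, with $\phi=\ell V$. This covers the operator of Theorem 1, because $W$ is bounded below and so $L^2(\mu)\subset L^1(\nu)$.

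The relation $(Rf)_{n+1}=p^{n+1/2}f_n$ shows that $R$ is injective. The same relation for $V$, together with $(Vf)_0=0$, shows that the compact operator $V$ has no eigenvalues. Hence $I-tV$ is invertible for all $t$. Since $(I-tV)E(t)=1$,
$$I-tR=(I-tV)\bigl(I+t\phi(\cdot)E(t)\bigr),\qquad 1+t\phi(E(t))=F(t).$$
If $F(t)\ne0$, the second factor has inverse $I-t\phi(\cdot)E(t)/F(t)$.

Let $\tau$ be a zero of $F$ of order $m$. Then $\ker(I-\tau R)=\mathbb CE(\tau)$, and $(I-tR)^{-1}$ has a pole of order at most $m$ at $\tau$. So the algebraic multiplicity is at most $m$. Differentiating $(I-tR)E(t)=F(t)1$ shows that $E(\tau),\dots,E^{(m-1)}(\tau)$ are root functions. Their coefficients show that they are linearly independent. This proves (a).

**Part (b).** By (a), a functional $g\in X^*$ annihilates $S$ if and only if $\hat g/F$ is entire. The functionals $\ell D^k$ have transforms $t^kF$. They are therefore linearly independent, and the bounded ones annihilate $S$. This settles the case $\kappa=\infty$.

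Assume $\kappa<\infty$. Let $g\neq0$ annihilate $S$, and write $\hat g=FG$. We claim that $G$ is a polynomial.

Let $M(r,\cdot)$ denote the maximum modulus on $|t|=r$, and $J(r,\cdot)$ the mean of $\log|\cdot|$ on that circle. Put $\varphi(r)=\log^2r/(2\log(1/p))$. The sequences $g(h_n)$ and $\ell_n$ grow at most exponentially, so completing the square gives
$$\log M(r,\hat g),\ \log M(r,F)\le\varphi(r)+O(\log r).$$
In particular, both functions have order zero, and $F(t)=\prod(1-t/t_j)$.

By Jensen's formula, the counting function $n(r)$ of the $t_j$ satisfies $n(r)\log r\le J(r^2,F)$. Hence $n(r)=O(\log r)$. From $\log(1+y)\le\log^+y+\min(1,y)$ we obtain
$$\log M(r,F)\le J(r,F)+r\int_r^\infty\frac{n(v)}{v^2}\,dv=J(r,F)+O(\log r).$$
Since $J(r,F)=J(r,\hat g)-J(r,G)$, it follows that
$$\log M(r,F)\le\varphi(r)-J(r,G)+O(\log r).$$

Suppose $G$ is not a polynomial. By Hadamard's theorem it has infinitely many zeros, so $J(r,G)/\log r\to\infty$. Cauchy's inequality at $r=p^{-n}$ then gives
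$$|\ell_n|\le M(p^{-n},F)\,e^{-\varphi(p^{-n})}=O(p^{kn})\quad\text{for every }k.$$
By (2.2) and (2.3), every $\ell D^k$ is bounded. This contradicts $\kappa<\infty$ and proves the claim.

So $g=\ell G(D)$ for a polynomial $G$, of degree $m$ say. Since $\ell R=0$ and $DR=I$, for $0\le j\le m$ the bounded functional $gR^j$ equals $\ell G_j(D)$ with $\deg G_j=m-j$. Hence $\ell,\ell D,\dots,\ell D^m$ are all bounded. Thus the bounded $\ell D^k$ are exactly those with $k<\kappa$, and they span the annihilator of $S$. The Hahn–Banach theorem completes the proof. ∎

## 3. Proof of Theorem 1(a) and (b)

From now on $X=L^2(\mu)$ and $\ell(f)=\int f\,d\mu$. The zeros of $F$ are $t_1,t_2,\dots$, listed with multiplicity by non-decreasing modulus.

**Lemma 4.** We have
$$\ell_n=\sum_{a}\Pi_a(n)a^n+O((\theta\rho)^n).$$
Here $a$ runs over the distinct parameters of modulus $\rho$, and $\Pi_a$ is a nonzero polynomial whose degree is one less than the multiplicity $m_a$ of $a$.

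*Proof.* Let $\mathbb E_r$ be the closed region bounded by the ellipse $\{(z+z^{-1})/2:|z|=r\}$. Take $r$ slightly larger than $1/\rho$. The poles of $W$ in $\mathbb E_r$ are the points $x_a=(a+a^{-1})/2$ with $|a|=\rho$, and their orders are exactly $m_a$.

For $i<m_a$, the only pole of $\partial_a^iw_a$ in $\mathbb E_r$ is $x_a$, and its order is exactly $i+1$. (If $a=\pm1$, only $i=0$ occurs.) Hence
$$W=\sum_a\sum_{i<m_a}c_{a,i}\,\partial_a^iw_a+W_1,\qquad c_{a,m_a-1}\ne0,$$
with $W_1$ analytic on $\mathbb E_r$.

By Bernstein's approximation theorem, $W_1$ is uniformly approximated on $[-1,1]$ by polynomials of degree less than $n$ with error $O(r^{-n}\max_{\mathbb E_r}|W_1|)$. By orthogonality, $\int h_nW_1\,d\nu$ obeys the same bound. Finally, $\int h_nw_a\,d\nu=a^n/(q;q)_n$ and $(q;q)_n=(q;q)_\infty+O(q^n)$. ∎

Put $\sigma=\max m_a-1$ and $\omega_n=(n+1)^\sigma\rho^n$. Lemma 4 and the invertibility of Vandermonde matrices give
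$$|\ell_n|\le C\omega_n,\qquad \max_{0\le j\le3}|\ell_{n+j}|\ge c\,\omega_n\quad\text{for large }n. \tag{3.1}$$

**Proof of Theorem 1(b).** If $\rho<1$, then $W\asymp1$, so $(h_n)$ is a Riesz basis of $X$. By (2.3) and (3.1), $\ell D^k$ is bounded exactly when $\sum\omega_n^2p^{-2kn}<\infty$, that is, when $k<s$.

If $\rho=1$, then $\ell$ is bounded. For $k\ge1$ the sequence (2.3) is not $O(n)$, so $\ell D^k$ is unbounded. In both cases Theorem 3(b) gives the result. ∎

To locate the zeros, write
$$F(t)=\omega_Np^{N^2/2}t^N\Phi_N(\rho p^Nt),\qquad \Phi_N(u)=\sum_{j\ge-N}p^{j^2/2}\frac{\ell_{N+j}}{\omega_N\rho^j}\,u^j. \tag{3.2}$$
By (3.1), the $j$th coefficient of $\Phi_N$ has modulus at most $C(1+|j|)^\sigma p^{j^2/2}$. So $(\Phi_N)$ is locally bounded on $\mathbb C^*=\mathbb C\setminus\{0\}$. Also by (3.1), no subsequential limit vanishes identically.

We shall use contours on which, with constants independent of $N$,
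$$|t|\asymp p^{-N},\qquad |F(t)|\ge c\,\omega_Np^{N^2/2}|t|^N. \tag{3.3}$$

**Lemma 5.**

(i) There are circles $\Gamma_N$, $N\ge0$, centred at $0$ and with increasing radii, such that (3.3) holds on $\Gamma_N$ and $\Gamma_N$ encloses $N+O(1)$ zeros of $F$. In particular, $|t_n|\asymp p^{-n}$.

(ii) Suppose every subsequential limit of $(\Phi_N)$ has only simple zeros. Then there is $\varepsilon\in(0,\frac12)$ such that, for large $N$, the zero $t_N$ is simple and is the only zero in $|t/t_N-1|<2\varepsilon$, and (3.3) holds on $|t/t_N-1|=\varepsilon$.

*Proof.* (i) Choose $r_N\in[1,p^{-1/2}]$ to maximize $\min_{|u|=r_N}|\Phi_N(u)|$. These minima are bounded away from $0$, because each $\Phi_N$ and each limit function has a zero-free circle with radius in this range. So $\Phi_N'/\Phi_N$ is uniformly bounded on $|u|=r_N$, and the winding number of $\Phi_N$ there is $O(1)$. Let $\Gamma_N$ be $|\rho p^Nt|=r_N$ and apply the argument principle to (3.2).

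(ii) The points $\rho p^Nt_N$ stay in a compact subset of $\mathbb C^*$. If the first assertion failed for every $\varepsilon$, some limit function would have a multiple zero. If (3.3) failed, some limit function would vanish at a limit of points of the rescaled circles. Hurwitz's theorem would then give zeros of $F$ with $|t/t_N-1|\to\varepsilon$, contradicting the first assertion. ∎

We need the theta function
$$\Theta(u)=\sum_{j\in\mathbb Z}p^{j^2/2}u^j=(p,-p^{1/2}u,-p^{1/2}/u;p)_\infty .$$
It is positive on $|u|=1$. Its zeros are simple and lie at $-p^{k+1/2}$, $k\in\mathbb Z$.

**Proof of Theorem 1(a).** The first sentence follows from Theorem 3(a) and Lemma 5(i).

Let $a$ be dominant. By reflection we may assume $a=\rho$. Lemma 4 gives $\Phi_N\to A\Theta$ with $A\ne0$. So for large $N$, $F$ has exactly $N$ zeros in $|ap^Nt|<1$ and none on the boundary circle. The annulus
$$Z_N=\{t:\ p\le|ap^Nt|<1\}$$
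therefore contains exactly one zero, namely $t_N$. It is simple, and it is real because $F$ has real coefficients. By Hurwitz's theorem, $ap^Nt_N\to-p^{1/2}$. Substituting in $\lambda_N=(1-q)/(2p^{1/2}t_N)$ gives the stated asymptotics. ∎

The next lemma describes the limit functions in case (1.1) when $\beta$ is equal or close to $\alpha$. Put
$$\epsilon_*=\frac{\Theta(-1)}{\Theta(1)}=\frac{(p^{1/2};p)^2_\infty}{(-p^{1/2};p)^2_\infty}\in(0,1),\qquad \Theta_\epsilon(u)=\Theta(u)+\epsilon\,\Theta(-u).$$

**Lemma 6.** Let $\epsilon$ be real. If $|\epsilon|<\epsilon_*$, all zeros of $\Theta_\epsilon$ are real and simple. If $\epsilon_*<|\epsilon|\le1$, all are non-real and simple.

*Proof.* The zeros are the solutions of $\chi(u)=-\epsilon$, where $\chi(u)=\Theta(u)/\Theta(-u)$. We have
$$\chi(pu)=-\chi(u),\qquad \chi(1/u)=\chi(u),\qquad \chi(-u)=1/\chi(u).$$
So $\chi$ is a meromorphic function of degree two on the torus $\mathbb C^*/q^{\mathbb Z}$. Its four critical points are the fixed points $\pm1,\pm p$ of $u\mapsto1/u$. The critical values are $\pm\epsilon_*$ and $\pm1/\epsilon_*$.

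The negative axis becomes a circle in the torus, on which $\chi$ is finite and real. Its extreme values there are $\chi(-1)=\epsilon_*$ and $\chi(-p)=-\epsilon_*$, and each value strictly between them is taken twice. On the positive axis, $|\chi|\ge1/\epsilon_*>1$. Both assertions follow. ∎

In case (1.1) with $\alpha=\beta$, Lemma 4 and symmetry show that the limits of $(\Phi_N)$ are nonzero multiples of $\Theta_{\pm1}$. So Lemma 5(ii) applies in this case, as well as when there is a dominant parameter.

## 4. Proof of Theorem 1(c) and (d)

### 4.1. A formula for the spectral projections on $S$

Let $\kappa=\max(1,\lceil s\rceil)$ and put
$$K(t)=t^\kappa F(t)=\sum_np^{n^2/2}k_nt^n,\qquad \eta_n=(n+1)^\sigma p^{(s-\kappa)n}.$$
By (2.3), $k_n=p^{\kappa^2/2-\kappa n}\ell_{n-\kappa}$, so $|k_n|\le C\eta_n$. Define
$$U_n^+(t)=\sum_{j\ge1}p^{j^2/2}k_{n+j}(p^nt)^j,\qquad U_n^-(t)=\sum_{j\le0}p^{j^2/2}k_{n+j}(p^nt)^j .$$
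Comparing coefficients gives
$$U_n^+(t)+U_n^-(t)=p^{-n^2/2}t^{-n}K(t),\qquad \sum_{n\ge0}p^{n^2/2}z^n\,\frac{U_n^+(t)}t=\frac{K(t)-K(z)}{t-z}. \tag{4.1}$$
For $|t|\asymp p^{-N}$, termwise estimation gives
$$|U_n^+(t)|\le C\eta_np^{n-N}\quad(n\ge N),\qquad |U_n^-(t)-k_n|\le C\eta_np^{N-n}\quad(n\le N). \tag{4.2}$$

We use one of two families of domains $\Omega$, each domain having a *scale* $N\ge0$.

- In general, take the annulus between $\Gamma_{N-1}$ and $\Gamma_N$, with scale $N$. Here $\Gamma_{-1}$ is a small circle about $0$ with no zeros on or inside it. Each annulus contains boundedly many zeros.
- When Lemma 5(ii) applies, take the discs $|t/t_N-1|<\varepsilon$ for large $N$, with scale $N$. Add a small disc, with scale $0$, about each of the finitely many remaining zeros.

In both families, $0\notin\overline\Omega$, each zero lies in exactly one domain, and (3.3) holds on $\partial\Omega$. For the inner circle of an annulus, note that the lower bounds in (3.3) for $N-1$ and $N$ are comparable.

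Define $Q_\Omega$ on polynomials by
$$Q_\Omega h_n=\frac1{2\pi i}\oint_{\partial\Omega}\frac{E(t)}{K(t)}U_n^+(t)\frac{dt}t=-\frac1{2\pi i}\oint_{\partial\Omega}\frac{E(t)}{K(t)}U_n^-(t)\frac{dt}t . \tag{4.3}$$
The two integrals agree by (4.1), since $t^{-n-1}E(t)$ is analytic on $\overline\Omega$. By (3.3), the $m$th coefficient of $E(t)/K(t)$ satisfies
$$\Bigl|\frac{p^{m^2/2}t^m}{K(t)}\Bigr|\le\frac C{\eta_N}\,p^{(m-N)^2/2}|p^Nt|^{m-N}\le\frac C{\eta_N}\,2^{-|m-N|}\qquad(t\in\partial\Omega). \tag{4.4}$$

**Lemma 7.** Suppose $X$ has a Riesz basis of polynomials $e_n$, with $\deg e_n=n$, in which the matrices of the $Q_\Omega$ satisfy
$$|Q_\Omega(m,n)|\le C\theta^{|m-N|+|n-N|}. \tag{4.5}$$
Let $S_\Omega$ be the span of the root functions belonging to the zeros in $\Omega$. Then the spaces $S_\Omega$ form a Riesz basis of subspaces of $S$.

*Proof.* By (4.5) and the Schur test, all finite sums $\sum\pm Q_\Omega$ are bounded, with a common bound. By (4.1) and Cauchy's formula, for $z\notin\partial\Omega$,
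$$Q_\Omega E(z)=\mathbf 1_\Omega(z)E(z)-\frac{K(z)}{2\pi i}\oint_{\partial\Omega}\frac{E(t)\,dt}{K(t)(t-z)} .$$
Differentiating at the zeros of $F$ shows that $Q_\Omega$ is the identity on $S_\Omega$ and vanishes on every other $S_{\Omega'}$.

Hence $\|\sum\pm f_\Omega\|\asymp\|\sum f_\Omega\|$ for finite sums with $f_\Omega\in S_\Omega$, uniformly in the signs. Averaging the squares over all signs gives $\|\sum f_\Omega\|^2\asymp\sum\|f_\Omega\|^2$. ∎

To prove (c), it remains to verify (4.5).

For (d), let $\Lambda$ be a finite nonempty set of zeros, and let $P$ be the corresponding spectral projection. Let $N$ be the largest index with $t_N\in\Lambda$. Then $N\ge\operatorname{rank}P$ and $t_{N+1}\notin\Lambda$. Since $\|P|_S\|\ge1$, it suffices to show
$$\|P|_S\|\ge c\sqrt N\quad\text{for large }N. \tag{4.6}$$
The divergence statement then follows from the uniform boundedness principle.

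### 4.2. The case $\rho<1$

Here $(h_n)$ is a Riesz basis of $X$.

**Non-critical parameters.** Use the first integral in (4.3) for $n\ge N$ and the second for $n<N$. By (4.2) and (4.4),
$$|Q_\Omega(m,n)|\le C\,2^{-|m-N|}\,\frac{\eta_n}{\eta_N}\min(1,p^{n-N}).$$
Since $-1<s-\kappa<0$, this implies (4.5).

**Critical parameters.** Now $s=\kappa$ and $\eta_n=(n+1)^\sigma$. Identify $g\in X^*$ with the square-summable sequence $(g(h_n))$; this gives an equivalent norm.

Let $g$ and $g'$ be the functionals with transforms $K(z)/(1-z/t_N)$ and $K(z)/(1-z/t_{N+1})$. Then
$$g(h_n)=U_n^-(t_N)=-U_n^+(t_N),$$
and likewise for $g'$. Put $y_N=(k_0,\dots,k_N,0,0,\dots)$. By (4.2), $g$ and $g'$ are bounded and
$$\|g-y_N\|+\|g'-y_N\|\le C\eta_N .$$

By (3.1), $\|y_N\|\asymp\sqrt N\eta_N$, so $y_N/\|y_N\|\to0$ weakly. The annihilator $S^\perp$ is finite-dimensional. Hence, for large $N$,
$$\|g|_S\|\asymp\operatorname{dist}(g,S^\perp)\ge c\sqrt N\eta_N .$$

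The functional $g$ annihilates the root spaces of all zeros other than $t_N$. Similarly, $g'$ annihilates those of all zeros other than $t_{N+1}$. So $(g-g')P=g$ on $S$. Since $\|g-g'\|\le C\eta_N$, (4.6) follows.

### 4.3. The case $\rho=1$

By reflection, assume that $1$ is a parameter. Put $\zeta=-1$ if $-1$ is also a parameter, and $\zeta=0$ otherwise. Then $W\asymp w_1w_\zeta$, $\kappa=1$ and $\eta_n=p^{-n}$.

Apply (2.1) with parameters $y,y',1,\zeta$, and use the $q$-binomial theorem. This shows that the Taylor coefficients in $y$ of $(y,\zeta y;q)_\infty w_y$ are orthogonal polynomials for $w_1w_\zeta\,d\nu$, with squared norms
$$\frac{(\zeta;q)_n}{(q;q)_n(\zeta;q)_\infty}\asymp1 .$$
The function $(qy,q\zeta y;q)_\infty$ and its reciprocal both have absolutely summable Taylor coefficients. So the Taylor coefficients $e_n$ of $(1-y)(1-\zeta y)w_y$ form a Riesz basis of $X$.

**Non-critical parameters ($\zeta=0$).** Here $e_n=h_n-h_{n-1}$, and $\ell_n=A+O(\theta^n)$ with $A\ne0$.

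The term $j=1$ of $U_n^+(t)$ equals $\ell_nt$. For $n\ge N$ and $t\in\partial\Omega$, the remaining terms sum to $O(\eta_np^{2(n-N)})=O(\eta_Np^{n-N})$. Therefore
$$|U_n^+-U_{n-1}^+|\le C\eta_N\theta^{n-N}\quad(n>N).$$
For $n\le N$, (4.2) gives $|U_n^-|\le C\eta_Np^{N-n}$. By (4.3) and (4.4), the coefficients of $v=Q_\Omega e_n=\sum v_mh_m$ satisfy
$$|v_m|\le C\,2^{-|m-N|}\theta^{|n-N|}.$$

Moreover $\ell(v)=0$, because $\ell(E(t))/K(t)=1/t$ is analytic on $\overline\Omega$. Thus $\sum v_m\ell_m=0$, which gives
$$\Bigl|\sum_m v_m\Bigr|\le C\theta^N\theta^{|n-N|}.$$

The $m$th coordinate of $v$ in the basis $(e_i)$ is $\sum_{i\ge m}v_i$. For $m\ge N$, estimate this sum directly. For $m<N$, write it as $\sum_iv_i-\sum_{i<m}v_i$. In both cases we obtain (4.5).

**Critical parameters ($\zeta=-1$).** Here $e_n=h_n-h_{n-2}$, and $\ell_n=A+B(-1)^n+O(\theta^n)$ with $AB\ne0$.

For $\tau\in\{t_N,t_{N+1}\}$ put $v=E(\tau)/(p^{N^2/2}\tau^N)$. Then $|v_m|\le C2^{-|m-N|}$ and
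$$\xi_\pm:=\sum_m(\pm1)^mv_m=(\pm1)^N\Theta(\pm p^N\tau)+o(1).$$
The functions $\Theta(u)$ and $\Theta(-u)$ have no common zero, so $|\xi_+|+|\xi_-|\asymp1$. The equation $F(\tau)=0$ gives $A\xi_++B\xi_-=O(\theta^N)$. Hence $|\xi_+|\asymp1$ for large $N$.

The $m$th coordinate of $v$ in the basis $(e_i)$ is
$$\sum_{i\ge0}v_{m+2i}=\tfrac12\bigl(\xi_++(-1)^m\xi_-\bigr)\mathbf 1_{m\le N}+O(2^{-|m-N|}).$$
So for both choices of $\tau$, the eigenfunction $v/\xi_+$ lies within $O(1)$ of the same vector
$$\tfrac12\sum_{m\le N}\bigl(1-(-1)^mA/B\bigr)e_m ,$$
whose norm is $\asymp\sqrt N$. Call the two eigenfunctions $f$ and $f'$. Then $P(f-f')=f$ and $\|f-f'\|=O(1)$, which proves (4.6).

This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Put $\delta=\beta-\alpha$. In (1.1) we have $b=ap^\delta$, $\rho=a$ and $\omega_n=a^n$.

**Part (a).** For $0\le\delta\le\frac14$, repeat the proof of Lemma 4 on $\mathbb E_r$ with $r=1/(ap^{1/2})$, subtracting the two simple poles $x_a$ and $x_{-b}$. Uniformly in $\delta$, this gives
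$$\ell_n=A_\delta a^n+B_\delta(-b)^n+O(a^np^{n/2}).$$
Here $A_\delta$ and $B_\delta$ are continuous, and $A_0=B_0\ne0$ by symmetry. Hence, as $N\to\infty$ and $\delta\to0$ jointly,
$$\Phi_N=A_0\Theta_{\epsilon}+o(1),\qquad \epsilon=(-1)^Np^{N\delta}, \tag{5.1}$$
locally uniformly on $\mathbb C^*$.

Let $N_*=\log\epsilon_*/(\delta\log p)$; this is the expression in Theorem 2(a). Fix $\gamma\in(0,1)$. There are an even integer $N_0$ and $\delta_0>0$ such that the following hold for $N\ge N_0$ and $0<\delta<\delta_0$.

1. If $N$ is even, $F$ has exactly $N$ zeros in $|ap^Nt|<1$.
2. If $N\le(1-\gamma)N_*$, all zeros in $Z_N$ are non-real.
3. If $N\ge(1+\gamma)N_*$, all zeros in $Z_N$ are real.

Assertion 1 follows from (3.2) and (5.1), because $\Theta_\epsilon\ge\Theta>0$ on $|u|=1$ when $\epsilon\ge0$.

Suppose assertion 2 or 3 fails along a sequence with $N\to\infty$ and $\delta\to0$. Pass to a subsequence along which $\epsilon$ and the rescaled offending zero converge.

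- For assertion 2, the limit satisfies $|\epsilon|\ge\epsilon_*^{1-\gamma}>\epsilon_*$, and $\Theta_\epsilon$ has a real zero.
- For assertion 3, the limit satisfies $|\epsilon|\le\epsilon_*^{1+\gamma}<\epsilon_*$. The conjugate pairs of zeros give either a non-real zero or a multiple real zero of $\Theta_\epsilon$.

Both conclusions contradict Lemma 6.

By assertions 1–3, the number $\mathcal N(\delta)$ of non-real zeros satisfies
$$(1-\gamma)N_*-N_0-2\le\mathcal N(\delta)\le(1+\gamma)N_*+2$$
for small $\delta$. Since $\gamma$ is arbitrary, $\mathcal N(\delta)\sim N_*$.

**Part (b).** By Theorem 3(a), $T$ has a nontrivial Jordan block exactly when $F$ has a multiple zero.

Suppose $F$ has only simple zeros for all $\delta$ in some interval $(0,\delta_1)$ with $\delta_1<\delta_0$. By assertion 3, the non-real zeros remain in a bounded set, locally uniformly in $\delta$. Under small changes of $\delta$, simple real zeros stay real and non-real zeros stay non-real. So $\mathcal N$ is constant on $(0,\delta_1)$, contradicting (a). Thus $\mathcal B_\alpha$ accumulates at $\alpha$.

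It remains to show that, for each $b_1<a$, only finitely many $b\in[0,b_1]$ give a multiple zero. On this interval, Lemma 4 and the convergence $\Phi_N\to A\Theta$ hold uniformly, with $A$ continuous and nonzero. By the proof of Theorem 1(a), there is a single $N$ such that, for all these $b$, $F$ has exactly $N$ zeros inside $|ap^Nt|=1$, none on that circle, and only simple zeros outside it.

The function $F(t)=\int E(t)W\,d\nu$ is analytic in $b$ near $[0,b_1]$. The power sums of the $N$ inner zeros are contour integrals of $t^jF'/F$, so they are analytic in $b$. Hence so is the discriminant $\prod_{i<j\le N}(t_i-t_j)^2$.

At $b=0$, (2.1) gives
$$\sum_n\ell_ny^n=\int w_y\,d\mu=\frac1{(ay,apy;q)_\infty}=\frac1{(ay;p)_\infty}.$$
By Euler's identities, $\ell_n=a^n/(p;p)_n$ and $F(t)=(-ap^{1/2}t;p)_\infty$. This function has only simple zeros. So the discriminant is not identically zero, and it has finitely many zeros in $[0,b_1]$.

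**Part (c).** The operator $T|_{X_0}$ is compact and injective. It is therefore similar to a normal operator exactly when $X_0$ has a Riesz basis of its eigenfunctions.

Such a basis requires $S=X_0$, uniformly bounded spectral projections, and no Jordan blocks. By Theorem 1(b) and (d), these force $\alpha<\frac12$, $\beta>-\frac12$ and $\beta\notin\mathcal B_\alpha$.

Conversely, assume these three conditions. By Theorem 1(b) and (c), the individual root spaces form a Riesz basis of subspaces of $X_0$. It remains to see that they are one-dimensional.

If $\beta>\alpha$, this holds because $\beta\notin\mathcal B_\alpha$. If $\beta=\alpha$, the constant term of the $q$-plane wave expansion [IZ, (3.32)] gives
$$F(iy)=\frac{(q;q)_\infty}{(q^{s+1};q)_\infty}\,y^{-s}J^{(2)}_s(2y;q),\qquad s=\alpha+\tfrac12 .$$
For $s>-1$, all zeros of $y^{-s}J_s^{(2)}(2y;q)$ are real and simple [I1]. So the root spaces are again one-dimensional. ∎
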